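\documentclass[12pt, twoside, leqno]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\val}{\mathrm{val}}

\begin{document}

\title{A graph whose balls are almost expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Benjamini conjectured that the balls of an infinite connected graph of bounded degree never form a family of expanders. We show that this becomes false after an arbitrarily small change of exponent: for every $\delta>0$ there is such a graph in which every subset $S$ of every ball $B$ with $\abs{S}\leq\abs{B}/2$ has at least $c(\abs{S}/\abs{B})^{\delta}\abs{S}$ neighbours in $B\setminus S$. In particular all balls have linear cut size, and they become expanders on deleting an arbitrarily small proportion of their vertices. We also prove the conjecture for graphs whose growth is purely exponential up to a subpolynomial factor.
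\end{abstract}

\section{Introduction}

Hume proved that a graph contains an expander exactly when its separation profile is not sublinear, and that among groups there is a continuum of such profiles \cite{Hume}. The expanders in question are specially chosen subgraphs. It is a much older problem to decide whether a graph can look like an expander from every vertex and at every scale.

Throughout, a \textit{ball} is the subgraph induced on a closed metric ball. For a set $S$ of vertices of a finite graph $B$, we write $\partial_B S$ for the set of vertices of $B\setminus S$ with a neighbour in $S$. The Cheeger constant $h(B)$ is the minimum of $\abs{\partial_BS}/\abs{S}$ over $0<\abs{S}\leq\abs{B}/2$. An \textit{infinite expander} is an infinite connected graph of bounded degree whose balls have Cheeger constants bounded away from zero. Benjamini conjectured that there is no such graph \cite{Ben98,Ben13}.

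Our main theorem says that one can come arbitrarily close.

\begin{thm}\label{thm:main} For every $\delta>0$ there exist an infinite connected graph $X$ of bounded degree and a constant $c>0$ such that
\begin{equation}\label{eq:main}
\frac{\abs{\partial_B S}}{\abs{B}}\ \geq\ c\left(\frac{\abs{S}}{\abs{B}}\right)^{1+\delta}
\end{equation}
for every ball $B$ of $X$, of any centre and any radius, and every $S\subseteq B$ with $\abs{S}\leq\abs{B}/2$.
\end{thm}

The conjecture is precisely the assertion that \eqref{eq:main} is impossible for $\delta=0$. We do not settle that case. The theorem does refute the conjecture for sets of macroscopic size, and so for balanced cuts. Recall from \cite{BST} that $\cut(B)$ is the least number of vertices whose removal leaves no component with more than $\abs{B}/2$ vertices.

\begin{cor}\label{cor:main} There is an infinite connected graph of bounded degree in which $\cut(B)/\abs{B}$ is bounded away from zero over all balls $B$. Moreover, for every $\theta>0$ there is an $\varepsilon>0$ such that every ball $B$ of this graph has an induced subgraph $B'$ with $\abs{B'}\geq(1-\theta)\abs{B}$ and $h(B')\geq\varepsilon$.
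\end{cor}

Thus every sequence of balls with radii tending to infinity is a sequence of asymptotic expanders in the sense of \cite{LNSZ}. We know of no earlier graph with either property in Corollary \ref{cor:main}. A single centre presents no difficulty: it suffices to put an expander on each level of a binary tree, as in \cite{BK}.

\medskip
The closest earlier result points the other way. Fr\k{a}czyk and van Limbeek proved the analogue of the conjecture in which balls are replaced by the distributions of simple random walk \cite{FvL}. Theorem \ref{thm:main} shows that a proof for balls must, in some graphs, detect sets which occupy a vanishing proportion of the ball.

Macroscopic sets do give an obstruction when volume growth is very regular. Let $\gamma(r)$ be the largest cardinality of a ball of radius $r$ in $X$, and let $\omega=\lim\gamma(r)^{1/r}$. Submultiplicativity gives $\gamma(r)\geq\omega^r$.

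\begin{thm}\label{thm:growth} Let $X$ be an infinite connected graph of bounded degree. If $X$ satisfies \eqref{eq:main} for some $c,\delta>0$, then $\gamma(r)/\omega^r$ is unbounded. If $X$ is an infinite expander, then there is a $c>0$ such that $\gamma(r)\geq r^c\omega^r$ for infinitely many $r$.
\end{thm}

So Benjamini's conjecture holds whenever $\gamma(r)=r^{o(1)}\omega^r$.

\medskip
The idea behind Theorem \ref{thm:main} is as follows. Vertices are words, and most of the ball about a word $x$ consists of extensions of $x$. Some positions of a word are marked. A mark allows a group with property (T) to act on the letters from that position onwards, so by the argument of Margulis \cite{Mar} the extensions of $x$ with a mark immediately after $x$ and no later mark form an expander. To keep the degree bounded, only boundedly many marks of a word can be usable. We therefore need a typical extension of $x$ to have very few new marks, one of them near the end of $x$, and we need this for every $x$ at once.

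We achieve this by attaching to each mark a small cost in entropy, together with the right to overwrite some earlier data. Overwriting data of $x$ produces new vertices, while overwriting data written after $x$ produces none, as those were arbitrary already. Hence a mark is worth its cost only if it is the first new one, and it is worth most immediately after $x$.

\section{Expansion in every ball}

In this section we prove Theorem \ref{thm:main}. Intervals consist of integers, which we call \textit{times}, and logarithms are to base $2$.

\subsection{Spans}

For $u\geq1$ let $2^{\nu(u)}$ be the largest power of $2$ dividing $u$. The \textit{short span} and the \textit{long span} with \textit{start} $u$ are
\[
I_u=(u,\,u+2^{\nu(u)+1}],\qquad J_u=(u,\,u+4^{\nu(u)+1}].
\]
The largest element of a span is its \textit{end}, and $u^+$ denotes the end of $J_u$. The start and end have the same value of $\nu$, so each time is the end of at most one span of each kind. A span contains exactly one of $s,s+1$ if and only if $s$ is its start or its end.

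\begin{lem}\label{lem:spans} Let $1\leq p<t\leq R$ and $g=\min\set{t-p,\,R+1-t}$. Among the spans which contain $t$ and lie in $(p,R]$, the number of short ones is between $\log g-1$ and $\log g+2$, and the number of long ones is at least $\frac12\sqrt g-1$.

Among $G$ consecutive times, at most one is the start of a long span of length greater than $4G^2$.
\end{lem}
\begin{proof}
If $\ell\leq g$, every interval $(u,u+\ell]$ containing $t$ lies in $(p,R]$. The possible $u$ are $\ell$ consecutive integers, and if $2^{j+1}$ divides $\ell$ then exactly $\ell/2^{j+1}$ of them have $\nu(u)=j$. Taking $\ell=2^{j+1}$ we find exactly $\lfloor\log g\rfloor$ short spans of length at most $g$. If $g\geq 4$, taking the largest $\ell=4^{j+1}\leq g$ we find $\sqrt\ell>\frac12\sqrt g$ long spans; for $g<4$ that bound is trivial.

Any further short span has its start in $[p,t)$ and its end in $[t,R]$, and both are multiples of $2^{\lfloor\log g\rfloor}>g/2$. One of these two intervals has $g$ elements, so there are at most two such spans. For the last claim, two integers with $2^{\nu(u)}>G$ differ by more than $G$.
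\end{proof}

\subsection{The graph}

The construction depends on integers $a\geq b\geq1$, which will be chosen at the end of the proof.

Let $A=\F_2[\xi]$ and let $\Lambda$ be the group of pairs $(f,\sigma)\in A^3\rtimes SL_3(A)$ with $\sigma\equiv1\bmod\xi$. It is a lattice in $\mathbb{K}^3\rtimes SL_3(\mathbb{K})$, where $\mathbb{K}=\F_2((\xi^{-1}))$, so it has property (T). Fix a finite symmetric generating set $\Sigma$. Then the Schreier graphs of all transitive actions of $\Lambda$ on finite sets have Cheeger constants bounded away from zero; see \cite[Sections 1.4, 1.7 and 6.1]{BHV}.

Let $G_i$ be the kernel of $SL_3(A/\xi^{ai+1})\to SL_3(\F_2)$. Each $G_i$ is a quotient of $\Lambda$, and $G_{i+1}\to G_i$ is onto with kernel of order $2^{8a}$. Setting $W=\F_2^{8a}$, we may therefore identify $G_i$ with $W^i$ as a set in such a way that $G_{i+1}\to G_i$ deletes the last letter.

\begin{defin} A \textit{state} of \textit{level} $R\geq1$ consists of a finite word $\pi$ in the alphabet $\set{0,1,\#}$ and, for each time $t\in[1,R]$, a letter $w_t\in W$, two registers $\alpha_t,\beta_t\in\F_2^b$, and a \textit{label}. A label is either blank or a \textit{mark}. A mark has a \textit{weight} in $\set{1,2}$ and a \textit{flag} in $\set{0,1}$. We require that time $1$ carries a mark of weight $2$, and that
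\begin{equation}\label{eq:check}
\beta_t=0\quad\text{whenever $t$ is the end of a short span containing a mark.}
\end{equation}
A long span is \textit{live} if it lies in $[1,R]$ and its marks have total weight at least $2$.
\end{defin}

The \textit{truncation} of a state to level $n$ is obtained by discarding the times after $n$. We write $\val(\pi)$ for the number whose binary digits form the longest suffix of $\pi$ not containing $\#$.

A time $t$ is \textit{exposed} if the flags of the marks in $(t,R]$, read in order, form one of the words $\emptyset,0,01,011,\dots$ (This rule is modelled on the reflected Gray code.) At most two marked times are exposed, and an exposed time remains exposed in every truncation. If $t\leq R$ is exposed, then it remains so when a mark with a suitable flag is added at time $R+1$.

A time $s\in[1,R]$ is \textit{accessible} if $s+1$ is exposed and one of the following holds: $s=R$; one of $s,s+1$ is marked; or $s=q+\val(\pi)$, where $q$ is the last marked time before $s$. When $s+1$ is exposed, so is the last marked time up to $s+1$. Hence at most seven times are accessible.

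We join a state $v$ of level $R$ to other states by four kinds of edge.

\smallskip
\noindent\textit{Vertical edges.} Join $v$ to each state $v'$ of level $R+1$ whose truncation agrees with $v$, except that $\alpha_u$ may differ if $u^+=R+1$ and $J_u$ is live in $v'$. We call $v'$ a \textit{child} of $v$ and $v$ a \textit{parent} of $v'$.

\smallskip
\noindent\textit{Address edges.} Append a letter to $\pi$, or delete its last letter.

\smallskip
\noindent\textit{Scrambles.} Let $q$ be an exposed time carrying a mark of weight $2$. Put $i=R-q+1$ and $g=(w_q,\dots,w_R)\in G_i$. An element $(f,\sigma)\in\Lambda$ acts as follows. It replaces $g$ by $g\sigma$. For each $t=q+j\leq R$, the coefficients of $\xi^{aj},\dots,\xi^{aj+b-1}$ in the three entries of $gf$ form three elements of $\F_2^b$. The first is added to $\alpha_t$. The second is added to $\beta_t$, unless \eqref{eq:check} forces $\beta_t=0$. The third is added to $\alpha_u$ if there is a $u<q$ with $u^+=t$; note that such a $J_u$ is live. This is a right action of $\Lambda$, and the changes associated with $t$ depend only on $w_q,\dots,w_t$. Join $v$ to its images under $\Sigma$.

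\smallskip
\noindent\textit{Edits.} Let $v'$ be another state of level $R$, let $s$ be accessible in both, and suppose that $j\leq2$ long spans are live in exactly one of $v,v'$. We join $v$ to $v'$ by an \textit{edit at $s$} if they differ at most in
\begin{itemize}
\item the labels at $s$ and $s+1$;
\item $\beta_s$, and $\beta_t$ where $t$ is the end of $I_s$;
\item $\alpha_u$, where $u^+=s$ or $J_u$ is one of those $j$ spans.
\end{itemize}
This edge has length $1+j$. All other edges have length $1$.

\smallskip
Subdivide each edge into edges of length $1$, and let $X$ be any connected component of the result. Every state has a child, so $X$ is infinite. We call the last three kinds of edge \textit{horizontal}. A state has at most $5\cdot2^{8a+3b}$ children, at most $2^b$ parents and at most $\Delta$ horizontal edges, where $\Delta$ depends on $b$ \textit{but not on $a$}. In particular $X$ has bounded degree. From now on $C$ denotes constants which depend only on $a$ and $b$.

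\subsection{Cells and cores}

Let $y$ be a state of level $n$, let $R\geq n$ and let $\mu$ be a labelling of $(n,R]$. The \textit{cell} $Q(y,\mu)$ is the set of descendants of $y$ of level $R$ which carry these labels. Put
\[
\cJ(n,R)=\set{u\ :\ u\leq n<u^+\leq R}.
\]
A state with labels $\mu$ on $(n,R]$ lies in $Q(y,\mu)$ exactly when its truncation agrees with $y$ apart from the registers $\alpha_u$ with $u\in\cJ(n,R)$ and $J_u$ live. So in a cell each coordinate is either prescribed or free.

For $R>n$, the \textit{core} $K(y,R)$ is the cell whose labelling has a mark of weight $2$ and flag $0$ at $n+1$, and no other mark. We attach three numbers to a cell:
\begin{itemize}
\item $P$, the number of $u\in\cJ(n,R)$ for which $J_u$ is not live;
\item $P'$, the number of short spans in $[1,R]$ which contain $n+1$ and contain no mark;
\item $F$, the number of short spans in $(n+1,R]$ which contain a mark.
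\end{itemize}
All three vanish for a core. Let $O$ and $O'$ be the numbers of long and short spans in $[1,R]$ which contain $n+1$. Counting free coordinates gives
\begin{equation}\label{eq:size}
\abs{Q(y,\mu)}=2^{-b(P+F-P')}\,V(n,R),
\end{equation}
where $V(n,R)=2^{(8a+2b)(R-n)+b(O-O')}$ is the size of a core. Increasing $R$ by one increases each of $O,O'$ by $0$ or $1$, and increasing $n$ by one changes each by at most $1$. Therefore
\begin{equation}\label{eq:V}
2^{8a}\leq\frac{V(n,R+1)}{V(n,R)}\leq2^{8a+3b},\qquad
2^{-4b}\leq\frac{V(n+1,R+1)}{V(n,R)}\leq2^{4b}.
\end{equation}

Let $t_1<\dots<t_l$ be the marked times in $(n+1,R]$. Set $t_0=n+1$ and $g_i=\min\set{t_i-t_{i-1},\,R+1-t_i}$.

\begin{lem}\label{lem:weights} We have $P'\leq2\log(P+1)+4$ and $\prod_i(2g_i)\leq2^{5F+4}$. The sum of $2^{-25F}$ over all labellings of $(n,R]$ is bounded by an absolute constant.
\end{lem}
\begin{proof}
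If $n+1$ is marked or $R=n$, then $P'=0$. Otherwise apply Lemma \ref{lem:spans} to $t=n+1$ and the maximal unmarked interval containing it. This gives $P'\leq\log g+2$ and $P\geq\frac12\sqrt g-1$, and the first claim follows.

The short spans in $(t_{i-1},R]$ containing $t_i$ are distinct for distinct $i$, so $F\geq\sum_i(\log g_i-1)$. Every time in $[n+3,R-1]$ belongs to a short span of length $2$ lying in $(n+1,R]$, so $l\leq2F+2$. Hence $\sum_i\log(2g_i)\leq F+2l\leq5F+4$.

Given $t_{i-1}$ and $g_i$, there are at most two choices of $t_i$ and four of its mark. So the sum is at most $5\cdot2^{20}\sum_{l\geq0}\bigl(8\sum_{g\geq1}(2g)^{-5}\bigr)^l$, which converges.
\end{proof}

\begin{prop}\label{prop:cores} The cores have Cheeger constants bounded away from zero. There is a constant $C_0$ such that, for all states $y,y'$ joined by an edge, of levels $n,n'$, and all $\ell\geq1$, the core $K(y,n+\ell)$ is within Hausdorff distance $C_0$ of both $K(y,n+\ell+1)$ and $K(y',n'+\ell)$.
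\end{prop}
\begin{proof}
The scrambles at $n+1$ change only the free coordinates of $K(y,R)$. By choosing $\sigma$ and $f$ we can give these coordinates any values. So $\Lambda$ acts transitively on $K(y,R)$, which proves the first claim.

Every state of $K(y,R)$ has a child in $K(y,R+1)$, and every state of the latter has a parent in the former. It is therefore enough to compare $K(y,R)$ with $K(y',R)$ when $R>n,n'$.

Suppose that the edge is horizontal, and let $z\in K(y,R)$. An address edge can be applied to $z$ directly. For a scramble at $q$, or an edit at $s<n$, first use an edit at $n+1$ to choose the flag there so that $q$, respectively $s+1$, is exposed in $z$. The time $s=n$ is accessible in any case. Now apply the same scramble to $z$, or make the same changes as the edit. The latter is again an edit of the same length, because every span of $[1,R]$ which contains $n+1$ contains a mark of weight $2$ both before and after. On resetting the flag we are in $K(y',R)$.

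Suppose that $y'$ is a child of $y$. From $K(y',R)$, a single edit at $n+1$ moves the mark from $n+2$ to $n+1$ and leads into $K(y,R)$. From $K(y,R)$, boundedly many scrambles at $n+1$ give $w_{n+1}$ and $\alpha_{n+1}$ their values in $y'$. A single edit at $n+1$ then moves the mark to $n+2$, clears the register $\beta$ at the end of $I_{n+1}$, and copies from $y'$ the label at $n+1$, the register $\beta_{n+1}$ and the register $\alpha_u$ with $u^+=n+1$. This leads into $K(y',R)$.
\end{proof}

\subsection{Covering a ball by cells}

We show that the horizontal edges of a path can, in essence, all be used at its lowest level. It is important that nothing is lost in \eqref{eq:cost}.

\begin{prop}\label{prop:paths} Suppose that a path of length $N$ joins a state $y_0$ of level $n$ to a state $v$ of level $R$, and visits no level below $n$. Then there are a state $y$ joined to $y_0$ by a horizontal path of length $k$, a set $U\subseteq\cJ(n,R)$ and an integer $H\geq0$ such that
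\begin{equation}\label{eq:cost}
k+\abs{U}+2H+(R-n)\leq N,
\end{equation}
and such that the truncation of $v$ differs from $y$ only in registers $\alpha_u$ with $u^+>n$ for which $J_u$ is live in $v$, or $u\in U$, or $R<u^+\leq R+H$.
\end{prop}
\begin{proof}
For the empty path take $y=y_0$, $U=\emptyset$ and $H=0$. We extend the path by an edge from $v$ to $v'$, and update $y,U,H$ so that the left side of \eqref{eq:cost} grows by at most the length of that edge.

Let $v'$ be a child of $v$. If $H=0$, change nothing. If $H>0$, decrease $H$ by one and add to $U$ the $u\leq n$ with $u^+=R+1$, if there is one.

If $v'$ is a parent of $v$, increase $H$ by one and remove from $U$ any $u$ with $u^+=R$.

For an address edge, apply the same edge to $y$.

A scramble at $q>n$ changes the truncation only in registers of live spans ending after $n$, so no update is needed. If $q\leq n$, then $q$ is exposed in $y$ and we apply the same scramble to $y$. This makes the same changes as in the truncation of $v$, apart from the registers $\alpha_u$ with $u<q$ and $n<u^+\leq R$. Their spans are live.

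Finally consider an edit at $s$ of length $1+j$. If $s>n$, keep $y$. The edit concerns at most $1+j$ registers $\alpha_u$, all with $n<u^+\leq R$, and we add those with $u\leq n$ to $U$. If $s\leq n$, suppose that $j'$ of the $j$ spans lie in $[1,n]$. Obtain $y'$ from $y$ by copying from $v'$ the labels, the registers $\beta_t$, and the registers $\alpha_u$ with $u^+\leq n$. The time $s$ is accessible in $y$ and $y'$: this is automatic if $s=n$, and is inherited from $v$ and $v'$ if $s<n$. So $y'=y$, or they are joined by an edit of length $1+j'$. Replace $y$ by $y'$, and add to $U$ the starts of the other $j-j'$ spans, when these are at most $n$.
\end{proof}

Fix a state $x$ of $X$, of level $m$, and a radius $r\geq1$. Let $Y_k$ be the set of states $y$ which are joined to $x$ by a path of length at most $k$ visiting no level below that of $y$.

\begin{lem}\label{lem:Y} $\abs{Y_k}\leq D^k$, where $D$ depends on $b$ but not on $a$.
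\end{lem}
\begin{proof}
By Proposition \ref{prop:paths} with $R=n$, the paths of length $N$ which start at a given state, end at the same level and never go below it have at most $((\Delta+1)2^b)^N$ endpoints. Cut a path from $x$ to $y\in Y_k$ at the edges along which it first reaches each lower level. It falls into paths of the kind just described, separated by steps to a parent, and each such step has at most $2^b$ choices. There are at most $4^k$ choices for the total length and the positions of the cuts. So $D=2^{b+2}(\Delta+1)$ will do.
\end{proof}

\begin{defin} Let $y\in Y_k$ have level $n$, let $R=n+r-d\geq n$, and let $y^*$ be obtained from $y$ by changing the registers $\alpha_u$ for $u$ in a set $U\subseteq\cJ(n,R)$. If $k+\abs{U}\leq d$, then for any labelling $\mu$ of $(n,R]$ we call $Q(y^*,\mu)$ a cell of \textit{depth} $d$ \textit{over} $y$.
\end{defin}

Each $z$ in such a cell is reached from $y$ by a \textit{standard path} of length at most $R-n+\abs{U}$. This path passes repeatedly to a child, copying the data of $z$. On reaching level $u^+$ with $u\in U$ it also corrects $\alpha_u$, if necessary, by an edit at $u^+$ of length $1$. Hence the cell lies in $B(x,r)$. Notice that $K(y^*,R)=K(y,R)$. Also $\abs{n-m}\leq d$, so by \eqref{eq:size}, \eqref{eq:V} and Lemma \ref{lem:weights},
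\begin{equation}\label{eq:cellsize}
\abs{Q(y^*,\mu)}\leq C\,2^{-(8a-4b)d-b(P/2+F)}\,V(m,m+r).
\end{equation}

\begin{prop}\label{prop:cover} For every state $z\in B(x,r)$ there are integers $0\leq H\leq d$ and a descendant $z^+$ of $z$, which is $H$ levels above $z$ and lies in a cell of depth $d$. The vertical path from $z$ to $z^+$ lies in $B(x,r)$.
\end{prop}
\begin{proof}
Let $z$ have level $R_0$, and let $n$ be the lowest level on a geodesic from $x$ to $z$. Apply Proposition \ref{prop:paths} to the part of the geodesic after its first visit to level $n$. We obtain $y\in Y_k$, $U$ and $H$ with $k+\abs{U}+2H+R_0-n\leq r$. Put $R=R_0+H$ and $d=r-(R-n)$, so that $d\geq k+\abs{U}+H$.

If $H=0$ take $z^+=z$. Otherwise take a descendant $z^+$ of level $R$ with a mark of weight $2$ at $R_0+1$; then every $J_u$ with $u\leq n$ and $R_0<u^+\leq R$ is live in $z^+$. In both cases $z^+$ lies in a cell of depth $d$ over $y$. Its standard path shows that it is within distance $r-H$ of $x$, which gives the last claim.
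\end{proof}

\subsection{The isoperimetric inequality}

Let $B$ be a ball of $X$ of radius $r'$. Choose a state $x$ within distance $1$ of its centre, and put $r=r'-C_0-4$. Balls are connected, so \eqref{eq:main} is trivial for bounded radii and we may assume $r\geq1$. The $(C_0+3)$-neighbourhood of $B(x,r)$ lies in $B$.

Let $S$ be a non-empty proper subset of $B$, and let $e\geq1$ be the number of edges between $S$ and $B\setminus S$. By Proposition \ref{prop:cores} there is a constant $C_1$ such that every core $K\subseteq B$ satisfies
\begin{equation}\label{eq:dich}
\abs{K\cap S}\leq C_1e\quad\text{or}\quad\abs{K\setminus S}\leq C_1e.
\end{equation}
Replacing $S$ by its complement if necessary, we assume that the first alternative holds for $K(x,m+r)$. We will bound $\abs{S}$ from above.

\begin{lem}\label{lem:corebound} If $y\in Y_k$ has level $n$ and $1\leq\ell\leq r-k$, then $\abs{K(y,n+\ell)\cap S}\leq C2^{4bk}e$.
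\end{lem}
\begin{proof}
Let $x=y_0,y_1,\dots,y$ be the states along a path of length at most $k$, and let $y_i$ have level $n_i$. Consider the sequence
\[
K(x,m+r),\ K(x,m+r-1),\ \dots,\ K(x,m+\ell),\ K(y_1,n_1+\ell),\ \dots,\ K(y,n+\ell).
\]
These cores lie in $B(x,r)$. Suppose that the first alternative of \eqref{eq:dich} holds for one of them, $K$, and fails for the next, $K'$. Every point of $K'\cap S$ is within distance $C_0$ of $K\cap S$ or of one of the $e$ edges. So $\abs{K'\cap S}\leq Ce$, and \eqref{eq:dich} gives $\abs{K'}\leq Ce$. By \eqref{eq:V}, $\abs{K(y,n+\ell)}\leq2^{4bk}\abs{K'}$, and we are done. If there is no such pair, the first alternative holds for $K(y,n+\ell)$.
\end{proof}

For $Q\subseteq B$ let $\rho(Q)=\abs{Q\cap S}/\abs{Q}$. Say that $Q$ and $Q'$ are \textit{$L$-coupled}, where $L\geq1$, if their uniform measures have a coupling in which the two points are always joined by a path in $B$ of length at most $L$. If just one of the points lies in $S$, this path uses one of the $e$ edges. Therefore
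\begin{equation}\label{eq:couple}
\abs{\rho(Q)-\rho(Q')}\leq C^Le/\abs{Q}.
\end{equation}

\begin{prop}\label{prop:cellbound} Every cell $Q$ of depth $d$ satisfies $\abs{Q\cap S}\leq C\,2^{4bd+5F+P}e$.
\end{prop}
\begin{proof}
Let $Q=Q(y^*,\mu)$ be a cell of level $R$ over $y$, where $y$ has level $n$. If $R=n$ then $\abs{Q}=1$, so assume $R>n$. The symbols $P,F,t_i,g_i$ will always refer to $Q$. Set
\[
G=4(P+3)^2,\qquad T=4G^2+1,\qquad L=\lceil10\log^2T\rceil.
\]
We join $Q$ to a core by a chain of coupled cells, none of them much smaller than $Q$.

A \textit{slide} is one of the following changes to the labelling of $(n,R]$: moving the last mark by one step within $(n,R]$, where on meeting another mark the two merge into one of weight $2$; changing the flag of the last mark; or changing the label at $R$. A slide takes place at a time $s>n$ which is accessible before and after. Only spans which start or end at $s$ can change between live and not live, or between containing a mark and not. The two cells thus differ only in whether certain coordinates are free, and an edit at $s$ can rewrite all of these. Hence they are $3$-coupled.

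We will use the following observation twice.

\smallskip
$(*)$ \textit{Suppose that in some cell at most $P+2$ of the spans $J_u$, $u\in\cJ(n,R)$, are not live. Let $n+T\leq t\leq R$, and let $p$ be the largest time for which the marks in $[p,t]$ have total weight at least $2$. If $p\leq n$, then $n+1-p\leq G$, and at most one $u\in[p,n]$ has $u^+\geq n+T$.}

\smallskip
Indeed, no long span in $(p,t]$ is live. So Lemma \ref{lem:spans} gives $\min\set{n+1-p,\,t-n}\leq G$. Since $t-n>G$, the first claim holds, and the second follows from the last part of that lemma.

\medskip
\textit{Step 1: removing the marks after $n+1$.} For $i=l,\dots,1$ in turn, slide the mark at $t_i$ left to $t_{i-1}$, with one exception: if $t_i>n+T$ and $R+1-t_i<t_i-t_{i-1}$, slide it right to $R$ and delete it. By Lemma \ref{lem:weights} the number of slides is at most $\sum g_i+T^2\leq2^{5F+4}+T^2$.

While this mark is at $t$ we have $\min\set{t-t_{i-1},R+1-t}\leq\max\set{g_i,T}$. By Lemma \ref{lem:spans}, the parameter $F$ of the current cell is thus at most $F+\log T+3$.

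We claim that the parameter $P$ of the current cell is at most $P+2$. Slides to the left cannot increase it. When the mark at $t_i$ is sent to the right, a span $J_u$ with $u\leq n$ can cease to be live only if it contains $t_i$ and $u\geq p$, where $p$ is as in $(*)$ with $t=t_i-1$. By $(*)$ there is at most one such span. There is none unless the marks in $(n,t_i)$ have total weight at most $1$, and this happens for at most two values of $i$. The claim follows.

\medskip
\textit{Step 2: creating a mark of weight $2$ at $n+1$.} If such a mark is present, adjust its flag and we have reached $K(y,R)$. If not, and $R-n\leq T+L$, create such a mark at $R$ and slide it to $n+1$.

In the remaining case, $(*)$ with $t=R$ provides a time $p\leq n$ with $n+1-p\leq G$. We first go down $L$ levels, following standard paths backwards. This forgets some free coordinates, so it is a $2L$-coupling with a cell of level $R-L$ and depth $d+L$ over $y$. The new cell, and all those obtained from it by changing the labelling, lie in $B(x,r-L)$. So any path of length $L$ starting in one of them stays in $B$.

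Next we insert a mark of weight $1$ at the time $t=n+T$. Let $q$ be the last marked time, so that $p\leq q\leq n+1$ and $t-q\leq2T$. Any $s\in[q,t]$ can be made accessible by appending to $\pi$ the letter $\#$ and the binary digits of $s-q$; afterwards we delete these letters again. By Lemma \ref{lem:spans}, at most $\log(2T)+2$ short spans in $(q,R-L]$ contain $t$. For each of them, use an edit at its start to set the register $\beta$ at its end to zero. Now an edit at $t$ inserts the mark. This is permitted, since a long span which becomes live contains $t$ and starts in $[p,n]$, and by $(*)$ there is at most one. If there is one, we let the same edit give its register $\alpha$ a uniformly random value. The whole path has length at most $L$, so we have an $L$-coupling with the cell which carries the additional mark.

Slide the new mark to $n+1$. If the mark there now has weight $1$, repeat the insertion and the slides once more. After adjusting the flag we have reached $K(y,R-L)$.

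\medskip
In Step 2 the parameter $P$ does not increase, and the parameter $F$ is at most $\log(T+L)+2$. By \eqref{eq:size}, \eqref{eq:V} and the bound on $P'$ in Lemma \ref{lem:weights}, every cell in the chain therefore has at least $C^{-L}\abs{Q}$ elements. The chain has at most $C^L2^{5F}$ terms, consecutive terms are $2L$-coupled, and Lemma \ref{lem:corebound} applies to the last term with $k\leq d$. Summing \eqref{eq:couple} along the chain and multiplying by $\abs{Q}$, we obtain
\[
\abs{Q\cap S}\leq C^L\bigl(2^{5F}+2^{4bd}\bigr)e.
\]
Since $L=O(\log^2(P+2))$, the factor $C^L$ is at most a constant multiple of $2^P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\eta=\delta/(1+\delta)$. Choose $b\geq30/\eta$, and then $a\geq b$ so large that
\[
2^{6b+2}D\leq2^{\eta(8a-4b)}.
\]
This is possible because $D$ does not depend on $a$.

Sort the states $z\in S\cap B(x,r)$ according to the integers $H\leq d$ and the cell $Q$ supplied by Proposition \ref{prop:cover}. Either $z^+\in S$, or the vertical path from $z$ to $z^+$ uses one of the $e$ edges. A state has at most $2^b$ parents, so a class has at most $2^{bd}\min\set{\abs{Q},\abs{Q\cap S}+e}$ members. Now $\min\set{s,t}\leq s^\eta t^{1-\eta}$ and $V(m,m+r)\leq\abs{B}$. By \eqref{eq:cellsize} and Proposition \ref{prop:cellbound}, a class therefore has at most
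\[
C\,2^{(5b-\eta(8a-4b))d}\;2^{5F+P-\eta b(P/2+F)}\;\abs{B}^\eta e^{1-\eta}
\]
members.

For given $d$ there are at most $2^d$ choices of $H$, and at most $D^d$ choices of $y$ by Lemma \ref{lem:Y}. For given $y$ and $\mu$, the cell $Q(y^*,\mu)$ depends only on the $P$ registers $\alpha_u$ of $y^*$ with $u\in\cJ(n,R)$ and $J_u$ not live. At most $d$ of them differ from those of $y$, so there are at most $2^{P+bd}$ such cells. The number of states in $S\cap B(x,r)$ is thus at most
\[
C\abs{B}^\eta e^{1-\eta}\sum_{d\geq0}\Bigl(2^{6b+1}D\,2^{-\eta(8a-4b)}\Bigr)^d\ \sup_{n,R}\sum_\mu2^{-25F}.
\]
By the choice of $a$ and Lemma \ref{lem:weights}, this is at most $C\abs{B}^\eta e^{1-\eta}$.

Every vertex of $B$ is joined to a state of $B(x,r)$ by a path in $B$ of bounded length, and $e\leq C\abs{B}$. Hence
\[
\abs{S}\leq C\abs{B}^\eta e^{1-\eta}+Ce\leq C\abs{B}^\eta e^{1-\eta}.
\]
This bounds the smaller of $S$ and its complement, whether or not we exchanged them. Rearranging gives \eqref{eq:main}, since $X$ has bounded degree.
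\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Let $X$ be as in Theorem \ref{thm:main}. If removing fewer than $\abs{B}/2$ vertices leaves no component with more than $\abs{B}/2$ vertices, then some union $S$ of components has between $\abs{B}/4$ and $\abs{B}/2$ vertices. All of $\partial_BS$ has been removed, so \eqref{eq:main} gives the first claim.

For the second we remove a maximal set of small boundary, as in \cite{KLVZ}; compare \cite[Section 2.1]{Hume}. Assume $\theta<1/4$. Applying \eqref{eq:main} to $S$ or to its complement, we find $\varepsilon>0$ such that $\abs{\partial_BS}>\varepsilon\abs{S}$ whenever $\theta\abs{B}\leq\abs{S}\leq\frac34\abs{B}$. Let $S_0$ be a largest set, possibly empty, with $\abs{S_0}\leq\theta\abs{B}$ and $\abs{\partial_BS_0}\leq\varepsilon\abs{S_0}$, and put $B'=B\setminus S_0$.

Suppose that $S_1\subseteq B'$ is non-empty, $\abs{S_1}\leq\abs{B'}/2$ and $\abs{\partial_{B'}S_1}\leq\varepsilon\abs{S_1}$. Then $S=S_0\cup S_1$ satisfies $\abs{\partial_BS}\leq\varepsilon\abs{S}$ and $\abs{S}\leq\frac34\abs{B}$. Hence $\abs{S}<\theta\abs{B}$, contradicting the choice of $S_0$.
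\end{proof}

\section{Purely exponential growth}

In this section $X$ is any infinite connected graph of bounded degree. We deduce Theorem \ref{thm:growth} from the following statement.

\begin{prop}\label{prop:growth} Suppose that $\omega>1$ and that $\gamma(t)\leq M\omega^t$ for $0\leq t\leq r$. Let $k$ be the least integer with $\omega^k\geq4M^2$, and let $L$ satisfy $2k\gamma(L)\leq r$. Then there are a ball $B$ and a set $S\subseteq B$ with $\abs{S}\geq\abs{B}/(8\omega M^5)$ whose $L$-neighbourhood in $B$ has at most $\abs{B}/2$ vertices.
\end{prop}
\begin{proof}
Choose $x$ with $\abs{B(x,r)}\geq\omega^r$. For each $z\in B(x,r)$ choose vertices $x=x_0(z),\dots,x_r(z)=z$, consecutive ones being equal or adjacent. The sets
\[
B(z,L)\cap B(x_j(z),r-j)
\]
contain $z$ and decrease with $j$, so they change fewer than $\gamma(L)$ times. As $r\geq2k\gamma(L)$, there is a $j\leq r-k$ such that for at least half of all $z$ there is no change between $j$ and $j+k$.

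At least $\omega^{r-j}/2M$ of these $z$ share a value $y$ of $x_j(z)$. Among those, a set $S$ of at least $\omega^{r-j-k}/2M^2$ share a value $y'$ of $x_{j+k}(z)$. Let $B=B(y,r-j)$. Then $\omega^{r-j}/2M\leq\abs{B}\leq M\omega^{r-j}$, and the lower bound on $\abs{S}$ follows from $\omega^k\leq4\omega M^2$. The $L$-neighbourhood of $S$ in $B$ lies in $B(y',r-j-k)$, which has at most $M\omega^{r-j-k}\leq\abs{B}/2$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
Suppose that $\gamma(t)\leq M\omega^t$ for all $t$. Since $\gamma(t)>t$, we have $\omega>1$, and Proposition \ref{prop:growth} applies for every $L$. One of the first $L$ neighbourhoods of $S$ has at most $\abs{B}/L$ boundary vertices, and it occupies a proportion of $B$ between $1/(8\omega M^5)$ and $1/2$. For large $L$ this contradicts \eqref{eq:main}.

Now suppose that all balls have Cheeger constant at least $\varepsilon>0$, and let $d$ bound the degree. Fix $0<c<1$ with $10c<\log(1+\varepsilon)/\log d$. If the conclusion fails, then $\gamma(t)\leq M_0t^c\omega^t$ for some $M_0\geq1$ and all $t\geq1$, and again $\omega>1$. For large $r$, Proposition \ref{prop:growth} applies with $M=M_0r^c$ and $L=\lfloor\log r/(2\log d)\rfloor$. Each of the first $L$ neighbourhoods of $S$ is at least $1+\varepsilon$ times as large as the previous one. So $(1+\varepsilon)^L\leq4\omega M_0^5r^{5c}$, which is false for large $r$.
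\end{proof}

The degree of the graphs in Theorem \ref{thm:main} grows as $\delta\to0$, and the construction gives them no homogeneity. Beside the case $\delta=0$, this leaves the following question.

\begin{prob} Is there an infinite Cayley graph of bounded degree in which $\cut(B)/\abs{B}$ is bounded away from zero over all balls $B$?
\end{prob}

\begin{thebibliography}{99}

\bibitem{BHV} B.~Bekka, P.~de la Harpe and A.~Valette, \textit{Kazhdan's property (T)}, New Math. Monogr. 11, Cambridge Univ. Press, 2008.

\bibitem{Ben98} I.~Benjamini, \textit{Expanders are not hyperbolic}, Israel J. Math. 108 (1998), 33--36.

\bibitem{Ben13} I.~Benjamini, \textit{Coarse geometry and randomness}, Lecture Notes in Math. 2100, Springer, 2013.

\bibitem{BK} I.~Benjamini and G.~Kozma, \textit{Nonamenable Liouville graphs}, arXiv:1010.3365.

\bibitem{BST} I.~Benjamini, O.~Schramm and \'A.~Tim\'ar, \textit{On the separation profile of infinite graphs}, Groups Geom. Dyn. 6 (2012), 639--658.

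\bibitem{FvL} M.~Fr\k{a}czyk and W.~van Limbeek, \textit{Heat kernels are not uniform expanders}, arXiv:1905.13584.

\bibitem{Hume} D.~Hume, \textit{A continuum of expanders}, Fund. Math. 238 (2017), 143--152.

\bibitem{KLVZ} A.~Khukhro, K.~Li, F.~Vigolo and J.~Zhang, \textit{On the structure of asymptotic expanders}, Adv. Math. 393 (2021), 108073.

\bibitem{LNSZ} K.~Li, P.~Nowak, J.~\v{S}pakula and J.~Zhang, \textit{Quasi-local algebras and asymptotic expanders}, Groups Geom. Dyn. 15 (2021), 655--682.

\bibitem{Mar} G.~A.~Margulis, \textit{Explicit constructions of expanders}, Problemy Peredachi Informatsii 9 (1973), no.~4, 71--80.

\end{thebibliography}

\end{document}
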